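# The Khoroshkin–Pakuliak formula for the $U_q(\widehat{\mathfrak{sl}}_3)$ weight function by Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Pakuliak computed the universal weight function of $U_q(\widehat{\mathfrak{sl}}_3)$, which is the projection of a product of Drinfeld currents to an intersection of Borel subalgebras. We give a short proof of their result in its full universal form. In each degree, the two sides are rational functions that vanish at infinity and have the same principal parts. The proof uses only the definition of the projection and the defining relations of the two currents $f_\alpha,f_\beta$.

## 1. The theorem

Assume that $q\in\mathbb C^\times$ is not a root of unity. An indeterminate $q$ works equally well. Let $\alpha,\beta$ be the simple roots, with $(\alpha,\alpha)=(\beta,\beta)=2$ and $(\alpha,\beta)=-1$. The Drinfeld currents $f_i(z)=\sum_{n\in\mathbb Z}f_i[n]z^{-n}$, $i=\alpha,\beta$, satisfy

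$$
(z-q^{-(i,j)}w)f_i(z)f_j(w)=(q^{-(i,j)}z-w)f_j(w)f_i(z) \tag{1}
$$

and, for $i\ne j$,

$$
\operatorname{Sym}_{z,w}\bigl(f_i(z)f_i(w)f_j(v)-(q+q^{-1})f_i(z)f_j(v)f_i(w)+f_j(v)f_i(z)f_i(w)\bigr)=0. \tag{2}
$$

Here $\operatorname{Sym}$ is the sum over all permutations of the indicated variables.

**The projection.** Let $U_F$ be the subalgebra generated by all $f_i[n]$ and by the Cartan elements $k_i^{\pm1}$ and $h_i[n]$, $n>0$. Let $U_f^-$ be generated by the $f_i[n]$ with $n\le0$, and put $M=U_F^+=U_F\cap U_q(\mathfrak b_+)$. These algebras are graded by mode number, and $M=\bigoplus_{d\ge0}M_d$. The algebra $M$ contains the $f_i[n]$ with $n>0$. It also contains

$$
\theta=f_\beta[1]f_\alpha[0]-qf_\alpha[0]f_\beta[1],
$$

which is the affine Chevalley generator up to a Cartan factor.

By the PBW theorem, multiplication $U_f^-\otimes M\to U_F$ is bijective [Be, EKP]. The projection $P:U_F\to M$ is defined by $P(xy)=\varepsilon(x)y$ for $x\in U_f^-$ and $y\in M$, where $\varepsilon$ is the counit. This standard setup, which the statement of the theorem presupposes, is all that we import.

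The kernel of $P$ is the right ideal generated by the $f_i[n]$ with $n\le0$. Hence $M$ is a graded right $U_F$-module under $m\cdot x=P(mx)$, and

$$
P(x)=1\cdot x,\qquad m\cdot x=mx\quad(x\in M),\qquad 1\cdot f_i[n]=0\quad(n\le0). \tag{3}
$$

**The composite current.** Let $\operatorname{CT}_w$ denote the constant term in $w$. Expanding the fraction below in powers of $z/w$, define

$$
\begin{aligned}
f_{\alpha+\beta}(z)&=\operatorname{CT}_w\Bigl(f_\alpha(z)f_\beta(w)-\frac{q^{-1}-z/w}{1-q^{-1}z/w}\,f_\beta(w)f_\alpha(z)\Bigr)\\
&=g(z)+(q-q^{-1})\sum_{k\ge0}(z/q)^kf_\beta[-k]f_\alpha(z),
\end{aligned} \tag{4}
$$

where $g(z)=\sum_n g[n]z^{-n}=f_\alpha(z)f_\beta[0]-qf_\beta[0]f_\alpha(z)$.

Since $M$ has no negative degrees, each mode of (4) acts on a given $m\in M$ by a finite sum. The projection of any product of currents, composite or not, is its action on $1$. This is the continuous extension of $P$ used in [KP].

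**Series and rational functions.** All statements about $M$-valued series are read *degree by degree*. Thus a series is a *Laurent polynomial* if its component in each $M_d$ is one. It is *rational* if each component is the expansion of an element of $M_d\otimes\mathbb C(z_1,\dots,z_n)$.

We shall see that the projection of a product of currents in $z_1,\dots,z_n$ is rational, expanded in $|z_1|\gg\dots\gg|z_n|$. Permutations of variables act on these rational functions; this is the analytic continuation of [KP]. Expansion in a fixed region is injective and multiplicative, so the identities below are equivalent to the series identities of [KP].

Put

$$
\zeta(z,w)=\frac{qz-q^{-1}w}{z-w},\qquad
\Delta(t)=\prod_{i<j}\zeta(t_i,t_j),\qquad
\overline{\operatorname{Sym}}_t\,G=\Delta(t)^{-1}\operatorname{Sym}_t\bigl(\Delta(t)G\bigr).
$$

The last operation is the $q$-symmetrization of [KP], since $\zeta(x,y)/\zeta(y,x)=(q^{-1}-qx/y)/(q-q^{-1}x/y)$. Also put

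$$
Y(t_1,\dots,t_k;s_1,\dots,s_k)=\prod_{i}\frac1{1-s_i/t_i}\ \prod_{j<i}\zeta(t_i,s_j),
$$

$$
f_\gamma(z;z_1,\dots,z_n)=f_\gamma(z)-\sum_{j=1}^n\varphi_j(z)f_\gamma(z_j),\qquad
\varphi_j(z)=\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}\ \prod_{i=1}^n\frac{q^{-1}z_j-qz_i}{q^{-1}z-qz_i}.
$$

**Theorem** (Khoroshkin–Pakuliak [KP, Theorems 1 and 2]).

**(I)** *For all $a,b\ge0$,*

$$
\begin{aligned}
&P\bigl(f_\alpha(t_1)\cdots f_\alpha(t_a)f_\beta(s_1)\cdots f_\beta(s_b)\bigr)
=\sum_{k=0}^{\min(a,b)}\frac1{k!\,(a-k)!\,(b-k)!}\\
&\quad\times\overline{\operatorname{Sym}}_t\,\overline{\operatorname{Sym}}_s\Bigl(
P\bigl(f_\alpha(t_1)\cdots f_\alpha(t_{a-k})f_{\alpha+\beta}(t_{a-k+1})\cdots f_{\alpha+\beta}(t_a)\bigr)\\
&\qquad\qquad\times P\bigl(f_\beta(s_{k+1})\cdots f_\beta(s_b)\bigr)\,
Y(q^{-1}t_{a-k+1},\dots,q^{-1}t_a;s_1,\dots,s_k)\Bigr).
\end{aligned}
$$

**(II)** *Let $0\le k\le a$. Let $\gamma_i=\alpha$ for $i\le a-k$ and $\gamma_i=\alpha+\beta$ for $i>a-k$. Then*

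$$
\begin{aligned}
P\bigl(f_{\gamma_1}(t_1)\cdots f_{\gamma_a}(t_a)\bigr)
&=\prod_{i\le a-k<j}\zeta(t_i,t_j)\ \prod_{i<j}\frac{q^{-1}t_i-qt_j}{qt_i-q^{-1}t_j}\\
&\quad\times P\bigl(f_{\gamma_a}(t_a)\bigr)P\bigl(f_{\gamma_{a-1}}(t_{a-1};t_a)\bigr)\cdots P\bigl(f_{\gamma_1}(t_1;t_2,\dots,t_a)\bigr).
\end{aligned}
$$

*The same holds with $k=0$ and all $\gamma_i=\beta$. The projections of single currents are*

$$
P(f_i(z))=\sum_{n>0}f_i[n]z^{-n}\quad(i=\alpha,\beta),\qquad
P(f_{\alpha+\beta}(z))=\sum_{n>0}g[n]z^{-n}. \tag{5}
$$

## 2. Earlier proofs, and what is new

There are two proofs of (I) in [KP], in Section 5 and Appendix C. Both have four ingredients:

1. The normal-ordering formula $x=\sum P^-(x'')P(x')$, which involves the Drinfeld coproduct and the opposite projection $P^-$.
2. A closed formula for $P^-(f_\beta(s_1)\cdots f_\beta(s_k))$.
3. A computation moving that expression through the currents $f_\alpha(t_i)$, by adjoint actions or by commutation relations for half-currents.
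4. An identity converting a symmetrization of $Y$ in $t$ into one in $s$, derived there from the Hopf pairing.

The proof of (II) uses further half-current relations, a normally ordered expansion of $f_{\alpha+\beta}$, and a Cauchy linear system. Both parts rely on the analytic form of the Serre relations, due to Enriquez [E], and on the exchange relations of Ding and Khoroshkin [DK].

The formula was extended to $U_q(\widehat{\mathfrak{gl}}_N)$ in [KP2, OPS] and recast in terms of generating series in [KP3]. These treatments also start from normal ordering. In the rational case, [BPRS] gives related formulas for Bethe vectors in terms of monodromy entries acting on a vacuum vector. The recent papers [LPR1, LPR2] study Serre relations, projections and their analytic properties for Yangian doubles. I know of no earlier proof of the identity (I) in $U_F^+$ that avoids normal ordering.

**What is new is the proof.** Part (I) becomes a single induction on $b$, in which we compare poles in one variable. Ingredients 1–3 disappear, and ingredient 4 is replaced by a symmetry that follows from a one-line identity. The induction closes because we allow an arbitrary product of composite currents on the left.

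Part (II) is proved by the same comparison of poles, with no half-current relations and no linear system. We also prove the required results of [E, DK] from scratch. A finiteness argument replaces the usual three-variable delta-function computation (see, for example, [FJMM]).

Several ideas are borrowed. Lemma 1 is the standard correlation-function argument, as in [E]. Interpolation is already used for (II) in [KP]. Sums over subsets are used as in [BPRS]. The kernel in Lemma 4 is the domain-wall partition function, up to normalization, and the method of symmetry and recursion at special points goes back to Korepin and Izergin [Ko, Iz].

## 3. Exchange relations

Write

$$
A(z)=f_\alpha(z),\qquad B(z)=f_\beta(z/q),\qquad C(z)=f_{\alpha+\beta}(z).
$$

The letters $X,X',X_i$ stand for any of these. In this section $\zeta(x,y)$ always means its expansion in powers of $y/x$.

Let $m\in M_e$. Since $M$ has no negative degrees,

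$$
m\cdot X_1(z_1)\cdots X_n(z_n)\in z_1^e\,M[[z_2/z_1,\dots,z_n/z_{n-1},1/z_n]].
$$

We may therefore multiply this series by power series in the $z_j/z_i$ with $i<j$. Its component in $M_d$ is homogeneous of degree $e-d$ in the variables. We use two elementary facts.

- **(F1)** A homogeneous series in which the exponents of every variable are bounded above is a Laurent polynomial.
- **(F2)** Consequently, an antisymmetric homogeneous series in $z,w$ whose $z$-exponents are bounded above is $z-w$ times a symmetric Laurent polynomial.

Define

$$
\zeta_{AA}=\zeta_{BB}=\zeta_{CC}=\zeta_{CA}=\zeta_{BC}=\zeta,\qquad \zeta_{AC}=\zeta_{CB}=1,
$$

$$
\zeta_{AB}(z,w)=w^{-1}-z^{-1},\qquad \zeta_{BA}(z,w)=qz^{-1}-q^{-1}w^{-1},
$$

and consider the following relations between operators on $M$:

$$
\zeta_{XX'}(z,w)\,X(z)X'(w)=\zeta_{X'X}(w,z)\,X'(w)X(z). \tag{6}
$$

**Lemma 1.** *Suppose that (6) holds for all pairs among $X_1,\dots,X_n$. Then*

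$$
\Phi=\prod_{i<j}\zeta_{X_iX_j}(z_i,z_j)\ m\cdot X_1(z_1)\cdots X_n(z_n)
$$

*is a Laurent polynomial, and it is unchanged by permutations of the pairs $(X_i,z_i)$. If $m=1$, it contains only strictly negative powers of each variable.*

*Proof.* Relation (6) gives invariance under adjacent transpositions. So we may put any chosen pair $(X_i,z_i)$ first. The prefactor then contains no positive powers of $z_i$, so the exponents of $z_i$ in $\Phi$ are at most $e$. Now apply (F1).

For $m=1$, note that $1\cdot X(z)$ contains only negative powers of $z$. For $A$ and $B$ this is (3). For $C$, (3) and (4) give $1\cdot C(z)=(1\cdot A(z))\cdot f_\beta[0]$. ∎

**Lemma 2.** *Relation (6) holds for all $X,X'$. Moreover, $(1-v/z)\,m\cdot A(z)B(v)$ is a Laurent polynomial, and*

$$
m\cdot C(z)=\bigl((1-v/z)\,m\cdot A(z)B(v)\bigr)\big|_{v=z}. \tag{7}
$$

*Proof.* **Step 1: the currents $A$ and $B$.** For the pair $A,B$, relation (6) is (1). For $X=A$ or $B$, relation (1) says that $(qz-q^{-1}w)\,m\cdot X(z)X(w)$ is antisymmetric. By (F2), $\zeta(z,w)\,m\cdot X(z)X(w)$ is a symmetric Laurent polynomial, which gives (6). Thus Lemma 1 applies to words in $A$ and $B$.

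In particular,

$$
N(z,v)=(1-v/z)\,m\cdot A(z)B(v)=(q-q^{-1}v/z)\,m\cdot B(v)A(z)
$$

is a Laurent polynomial. With $w=v/q$, definition (4) reads

$$
m\cdot C(z)=\operatorname{CT}_v\Bigl(N\sum_{k\ge0}(v/z)^k+N\sum_{k<0}(v/z)^k\Bigr)=N(z,z).
$$

This is (7).

**Step 2: the Serre relation.** Let $\{X,X'\}=\{A,B\}$. Put $(\xi,\eta)=(v/z,\ q^2w/v)$ if $X=A$, and $(\xi,\eta)=(q^2v/z,\ w/v)$ if $X=B$. The series

$$
Q_X(z,v,w)=(1-\xi)(1-\eta)\,\zeta(z,w)\ m\cdot X(z)X'(v)X(w)
$$

is $-qvw$ times the series $\Phi$ of Lemma 1, so it is a Laurent polynomial. We claim that it vanishes at $\xi=\eta=1$.

Let $y=\operatorname{CT}_vX'(v)$. By (2), the series

$$
m\cdot\bigl(X(z)X(w)y-(q+q^{-1})X(z)yX(w)+yX(z)X(w)\bigr)
$$

is antisymmetric. By (F2), its product with $\zeta(z,w)$ is a Laurent polynomial. The same is true of its first and third terms, by Step 1. Since $q+q^{-1}\neq0$, it follows that

$$
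\zeta(z,w)\,m\cdot X(z)yX(w)=\operatorname{CT}_v\Bigl(Q_X\sum_{k,l\ge0}\xi^k\eta^l\Bigr)
$$

is a Laurent polynomial.

In a fixed degree, write $Q_X=v^rQ_0(\xi,\eta)$ with $Q_0$ a Laurent polynomial. For all large $k,l$, the coefficient of $v^r\xi^k\eta^l$ in the series inside $\operatorname{CT}_v$ is $Q_0(1,1)$. Infinitely many of these monomials, those with $l=k+r$, are constant in $v$. Hence $Q_0(1,1)=0$, as claimed.

**Step 3: the pairs $C,A$ and $B,C$.** Reordering by Lemma 1 gives

$$
\begin{aligned}
Q_A&=q(1-w/v)(1-v/z)\,\zeta(w,z)\ m\cdot A(w)A(z)B(v),\\
Q_B&=q(1-w/v)(1-v/z)\,\zeta(w,z)\ m\cdot A(v)B(w)B(z).
\end{aligned}
$$

Set $v=z$ in both expressions for $Q_A$, and $v=w$ in both expressions for $Q_B$. This is legitimate: in a fixed degree, each expression is a one-sided Laurent series in the remaining variable, and its coefficients are Laurent polynomials in the two variables being identified. Using (7) and $q(1-w/z)\zeta(w,z)=1-q^2w/z$, we get

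$$
\begin{aligned}
Q_A(z,z,w)&=(1-q^2w/z)\,\zeta(z,w)\,m\cdot C(z)A(w)=(1-q^2w/z)\,m\cdot A(w)C(z),\\
Q_B(z,w,w)&=(1-q^2w/z)\,\zeta(z,w)\,m\cdot B(z)C(w)=(1-q^2w/z)\,m\cdot C(w)B(z).
\end{aligned}
$$

By Step 2, the Laurent polynomials on the left are divisible by $1-q^2w/z$. Multiplication by this factor is injective on Laurent series in $w/z$, and also on Laurent series in $z/w$. So in each line, both series multiplying the factor equal the polynomial quotient. This proves (6) for these pairs.

**Step 4: the pair $C,C$.** By Step 3,

$$
\zeta(z,w)\,C(z)A(w)B(v)=A(w)C(z)B(v)=\zeta(v,z)\,A(w)B(v)C(z).
$$

Apply this to $m$, multiply by $1-v/w$, and set $v=w$ as in Step 3. ∎

## 4. The two kinds of poles

Write $\langle F\rangle=P(F)$ for a product $F$ of currents in distinct variables, and extend the notation linearly over scalar rational functions. By Lemmas 1 and 2, $\langle F\rangle$ is rational, and (6) holds inside brackets as an identity of rational functions.

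From now on we work with rational functions. A function of one chosen variable is considered over the field of the other variables. We use Liouville's theorem in its algebraic form: *a rational function with no finite poles that vanishes at infinity is zero.*

For $G$ with at most a simple pole at $v=t$, define the normalized residue

$$
\operatorname{Res}_{v=t}G=\bigl((1-v/t)G\bigr)\big|_{v=t}.
$$

**Lemma 3.** *Let $F,F'$ be products of currents, possibly empty.*

(a) $\operatorname{Res}_{v=t}\langle F\,A(t)B(v)\,F'\rangle=\langle F\,C(t)\,F'\rangle$.

(b) *Suppose that $X\in\{A,B\}$, or that $X=C$ and all factors of $F$ are $C$'s. Then $\langle F\,X(z)\rangle-\langle F\rangle\langle X(z)\rangle$ is regular at $z=0$. Moreover, (5) holds.*

*Proof.* (a) By (7), the identity holds for series, coefficientwise in the other variables. By Lemma 1, $(1-v/t)\langle FA(t)B(v)F'\rangle$ has a polynomial denominator that does not vanish identically at $v=t$. Clearing this denominator before setting $v=t$ gives the identity of rational functions.

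(b) Since $z$ is the last variable, the series $\langle FX(z)\rangle$ is the Laurent expansion at $z=0$. For $X=A$ or $B$, the positive modes of $X$ lie in $M$, so both claims follow from (3).

Let $X=C$. Since $\zeta_{CB}=1$, Lemma 1 shows that $\langle FB(v)\rangle$ contains only negative powers of $v$. Hence every coefficient $m$ of $\langle F\rangle$ satisfies $m\cdot f_\beta[-k]=0$ for $k\ge0$. By (4), $m\cdot C(z)=m\cdot g(z)$.

Relation (1) gives

$$
g[n]=qf_\alpha[n-1]f_\beta[1]-f_\beta[1]f_\alpha[n-1].
$$

This lies in $M$ for $n\ge2$, and $g[1]=-\theta\in M$. By (3), the principal part of $\langle FC(z)\rangle$ at $0$ is therefore $\langle F\rangle\sum_{n>0}g[n]z^{-n}$. Since $\langle C(z)\rangle$ contains only negative powers of $z$, the case $F=1$ gives (5), and the claim follows. ∎

## 5. Proof of (II)

Let the word $X_1\cdots X_nX$ have the form $C\cdots CA\cdots A$ or $B\cdots B$. For such words, every factor in the prefactor of Lemma 1 is $\zeta$. Put $F=X_1(z_1)\cdots X_n(z_n)$. We claim that

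$$
\langle F\,X(z)\rangle=\langle F\rangle\Bigl(\langle X(z)\rangle-\sum_{j=1}^n\varphi_j(z)\langle X(z_j)\rangle\Bigr). \tag{8}
$$

Let $\rho(z)=\prod_i\zeta(z_i,z)$, and let $r_j$ be its ordinary residue at $z=z_j$. The definition of $\varphi_j$ says that $\rho(z)\varphi_j(z)=r_j/(z-z_j)$. So (8) is equivalent to

$$
\rho(z)\langle F\,X(z)\rangle=\langle F\rangle\Bigl(\rho(z)\langle X(z)\rangle-\sum_j\frac{r_j\langle X(z_j)\rangle}{z-z_j}\Bigr).
$$

Both sides vanish at $z=\infty$ and have no poles other than $z=0$. On the left this is Lemma 1. On the right, the poles at the $z_j$ have been subtracted. The principal parts at $0$ agree by Lemma 3(b). This proves (8).

Now let $X_i=f_{\gamma_i}$ as in (II). Reversing the word by Lemma 1 gives

$$
\langle X_1(t_1)\cdots X_a(t_a)\rangle
=\prod_{i\le a-k<j}\zeta(t_i,t_j)\ \prod_{i<j}\frac{\zeta(t_j,t_i)}{\zeta(t_i,t_j)}\ \langle X_a(t_a)\cdots X_1(t_1)\rangle.
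$$

The scalar is the one in (II), and repeated use of (8) factors the last bracket as required. The case of $f_\beta$ is the same, because $\zeta$ and $\varphi_j$ are invariant under rescaling all variables. ∎

## 6. Proof of (I)

For disjoint finite sets $S,S'$ of variables, put $\zeta(S,S')=\prod_{x\in S,\,y\in S'}\zeta(x,y)$. For $S=\{x_1,\dots,x_n\}$, put

$$
X_S=\Delta(x)\,X(x_1)\cdots X(x_n).
$$

Inside brackets, (6) shows that $X_S$ does not depend on the ordering of $S$, and that

$$
X_{S\cup S'}=\zeta(S,S')\,X_SX_{S'},\qquad A_S\,C(t)=\zeta(t,S)\,C(t)\,A_S. \tag{9}
$$

**Lemma 4.** *The function*

$$
K(t_1,\dots,t_k;v_1,\dots,v_k)=\operatorname{Sym}_v\bigl(\Delta(v)Y(t;v)\bigr)
$$

*is symmetric in the $t_i$ as well as in the $v_i$. Regarded as a function of two sets, with $K(\varnothing;\varnothing)=1$, it satisfies*

$$
\operatorname{Res}_{v=t}K(I\cup\{t\};J\cup\{v\})=\zeta(I,t)\,\zeta(t,J)\,K(I;J). \tag{10}
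$$

*Proof.* Write $t,t',v,v'$ for $t_i,t_{i+1},v_i,v_{i+1}$. The product $\Delta\,Y$ has the form

$$
G\,\zeta(v,v')\,(t-v')(qt'-q^{-1}v),
$$

where $G$ is invariant under each of $t\leftrightarrow t'$ and $v\leftrightarrow v'$. We have

$$
(t-v')(qt'-q^{-1}v)-(t'-v')(qt-q^{-1}v)=(t-t')(qv'-q^{-1}v).
$$

Since $\zeta(v,v')(qv'-q^{-1}v)$ is antisymmetric in $v,v'$, this difference contributes zero to $\operatorname{Sym}_v$. So $K$ is invariant under $t_i\leftrightarrow t_{i+1}$.

For (10), take $t=t_1$. This variable enters $Y$ only through $1/(1-v_1/t_1)$, so only the terms with $v$ in the first position contribute. Their other factors containing $v$ are $\zeta(I,v)\zeta(v,J)$, and the remaining factors sum to $K(I;J)$. ∎

Put $v_j=qs_j$, $T=\{t_1,\dots,t_a\}$ and $V=\{v_1,\dots,v_b\}$. Then $f_\beta(s_j)=B(v_j)$ and $Y(q^{-1}t;s)=Y(t;v)$.

Multiply (I) by $\Delta(t)\Delta(v)$, and group its terms by the subsets $I\subset T$ and $J\subset V$ of variables that occur in $Y$. Write $I^c=T\setminus I$ and $J^c=V\setminus J$. The sum over orderings of $J$ produces $K(I;J)$. By (9) and Lemma 4, the result does not depend on the orderings of $I$, $I^c$ and $J^c$, so the sums over these cancel the three factorials. Thus (I) is the case $F=1$ of the following statement.

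**Proposition 5.** *Let $F=C(z_1)\cdots C(z_r)$ with $r\ge0$, where the $z_i$ are further variables. Then*

$$
\langle F\,A_TB_V\rangle=\sum_{\substack{I\subset T,\ J\subset V\\ |I|=|J|}}
\zeta(I^c,I)\,\zeta(J,J^c)\,K(I;J)\ \langle F\,A_{I^c}C_I\rangle\,\langle B_{J^c}\rangle .
$$

*Proof.* Call the two sides $L_F(T,V)$ and $R_F(T,V)$. We use induction on $|V|$, for all $F$ and $T$ at once. If $V$ is empty, both sides equal $\langle FA_T\rangle$. Otherwise choose $v\in V$, put $V'=V\setminus\{v\}$, and regard both sides as functions of $v$.

**Location of the poles.** We claim that both sides vanish at $v=\infty$, and that their only possible poles are $v=0$ and simple poles at the points of $T$.

For $L_F$, Lemma 1 and $\zeta_{CB}=1$ show that $\prod_{t\in T}(v^{-1}-t^{-1})\,L_F$ is a polynomial in $v^{-1}$ without constant term. This gives the claim.

Every term of $R_F$ vanishes at infinity, because $K(I;J)$ does when $v\in J$ and $\langle B_{J^c}\rangle$ does when $v\notin J$. Away from $0$, the terms have at most simple poles, at points of $T\cup V'$. The sum $R_F$ is symmetric in $V$, and a symmetric function cannot have a pole of order exactly one on a diagonal. So the poles at points of $V'$ cancel.

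**The pole at $v=0$.** Write $\equiv$ for equality modulo functions regular at $v=0$. By (9) and Lemma 3(b),

$$
L_F(T,V)\equiv\zeta(V',v)\,L_F(T,V')\,\langle B(v)\rangle .
$$

The terms of $R_F$ with $v\in J$ are regular at $0$. In the other terms, put $S=V'\setminus J$. Again by (9) and Lemma 3(b),

$$
\zeta(J,J^c)\langle B_{J^c}\rangle\equiv\zeta(J,v)\zeta(S,v)\ \zeta(J,S)\langle B_S\rangle\,\langle B(v)\rangle .
$$

Since $J\cup S=V'$, summing gives

$$
R_F(T,V)\equiv\zeta(V',v)\,R_F(T,V')\,\langle B(v)\rangle .
$$

By induction, $L_F-R_F$ is regular at $0$.

**The pole at $v=t\in T$.** Put $T'=T\setminus\{t\}$ and $c=\zeta(T',t)\,\zeta(t,V')\,\zeta(t,T')$. By (9),

$$
A_TB_V=\zeta(T',t)\,\zeta(v,V')\ A_{T'}\,A(t)B(v)\,B_{V'}.
$$

Take the residue by Lemma 3(a), then move $C(t)$ to the left of $A_{T'}$ by (9). This gives

$$
\operatorname{Res}_{v=t}L_F(T,V)=c\,L_{FC(t)}(T',V').
$$

In $R_F$, only the terms with $I=I'\cup\{t\}$ and $J=J'\cup\{v\}$ contribute. The residue of such a term is the $(I',J')$ term of $R_{FC(t)}(T',V')$ multiplied by three factors:

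- $\zeta(I^c,t)\,\zeta(t,J^c)$, from $\zeta(I^c,I)\,\zeta(J,J^c)$;
- $\zeta(I',t)\,\zeta(t,J')$, from (10);
- $\zeta(t,T')$, since (9) gives $A_{I^c}C_I=\zeta(t,T')\,C(t)\,A_{I^c}C_{I'}$.

Their product is $c$. Therefore

$$
\operatorname{Res}_{v=t}R_F(T,V)=c\,R_{FC(t)}(T',V').
$$

The two residues agree by the induction hypothesis for the prefix $FC(t)$.

Thus $L_F-R_F$ has no finite poles and vanishes at infinity, so it is zero. ∎

This proves (I) and completes the proof of the theorem. The weight function for any other ordering of the currents $f_\alpha,f_\beta$ follows from (6), and the case $k=0$ of (II) is the formula for $U_q(\widehat{\mathfrak{sl}}_2)$.
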